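# A sharp threshold for reconstructing random pedigrees of any depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Mossel, Ramnarayan and Turner reconstructed most of a random pedigree from sequences of logarithmic length. They assumed that the mean number α of children is large, the pedigree is shallow, the alphabet is infinite, and there is neither mutation nor linkage. We show that the threshold is α = 2 and that above it there is no limit on depth. With mutation probability μ, any positive recombination rate and a large finite alphabet, Θ(log n) sites are necessary and sufficient if α(1−μ) > 2, where n is the sample size. If α(1−μ) ≤ 2 and the depth tends to infinity, O(log n) sites do not suffice. For every α > 2, logarithmic length also suffices for binary sequences with small per-site mutation and recombination rates.

## 1. Introduction

How much of a population's genealogy is determined by the genomes of its living members? Steel and Hein [1] formalized this question and proved counting lower bounds on the sequence length. Thatte and Steel [2] found non-identifiable pedigrees. Thatte [3] proved partial identifiability results for the recombination–mutation model used here.

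The strongest reconstruction theorem I know is due to Kim, Mossel, Ramnarayan and Turner [4]. They recover a fraction of each generation that tends to 1 as α → ∞. They ask what happens for α near 2, finite alphabets and dependent sites (their Question 1), and under stronger inbreeding and mutation (part of their Question 2). Mossel and Vulakh [5] sped up the algorithm, found that inbreeding defeats it in simulations, and proposed a heuristic remedy.

We answer these questions. In the table, N is the number of founders and T is the number of generations.

| | Kim et al. [4] | This paper |
|---|---|---|
| Mean number of children | large constant | every α > 2, which is sharp |
| Depth | T ≤ c log N, c small | every T |
| Alphabet | infinite | finite; binary under tight linkage and rare mutation |
| Mutation | none | up to the threshold α(1−μ) = 2 |
| Sites | independent | linked or independent |
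| Sample | whole population | any constant fraction |
| Sequence length | O(log n) | Θ(log n) for finite alphabets |

The depth restriction in [4] makes the whole ancestry of any three individuals almost a tree. Without it, an individual can have far more lines of descent than there are founders. The main difficulty is to control errors in this inbred regime.

**Borrowed ideas.** Alternating between estimating structure and estimating ancestral sequences comes from phylogenetics [6, 7] and is used in [4]. So is the device of accepting a symbol seen in several branches; see [8, 9] for the corresponding thresholds on trees. We also use Lyons's energy criterion for percolation [10]. Our induction on joint failure probabilities is modelled on local stochastic noise in fault-tolerant computation.

## 2. Model and results

### The pedigree

There are generations $V_0,\dots,V_T$ of sizes $M_0,\dots,M_T$. Write $n=M_0$ and $N=M_T$. A vertex of $V_t$ with $t\ge1$ is a diploid individual and has two *slots*, each holding one sequence. A vertex of $V_0$ is a sampled sequence and has one slot.

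Each slot in generation $t<T$ chooses a parent in $V_{t+1}$ uniformly and independently. We identify the slot with the edge from that parent to the slot's owner. This is the biparental Wright–Fisher model. We assume

$$\lambda\le M_t/M_{t+1}\le\Lambda\quad(1\le t<T),\qquad 1/\Lambda\le M_0/M_1\le\Lambda. \tag{G}$$

We say that the population has *fertility* $\alpha>1$ if, in addition, $M_t/M_{t+1}=\alpha/2+o(1)$ uniformly in $t\ge1$ and $\sum_t1/M_t=o(1)$.

Limits are as $N\to\infty$, uniformly in $T$. "Whp" means with probability $1-o(1)$.

### The sequences

Sequences have $B$ sites over an alphabet of size $q\ge2$. Founder letters are independent and uniform. Every other slot copies each site from one of its parent's two slots. The slot selected is uniform at the first site and switches between adjacent sites with probability $\rho\in(0,1/2]$. Each copied letter then *mutates* with probability $\mu$, that is, it is replaced by a uniform letter. All these choices are independent. If $q=\infty$, every newly drawn letter is distinct. Only the sequences in $V_0$ are observed.

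Conditional on its generation sizes, the model of [4] is the case $q=\infty$, $\mu=0$, $\rho=1/2$. Its couples are our vertices and its individuals are our slots [4, §4.2]. Whp its sizes have fertility $\alpha$ in each of these cases:

- $\alpha>2$ and $T$ is arbitrary, by Poisson tail bounds;
- $1<\alpha<2$ and $T\le c\log N$ with $c$ small, by the same bounds;
- $\alpha=2$ and $T=o(N)$, where Doob's inequality gives $M_t=(1+o(1))N$ for all $t\ge1$.

### The target

A vertex is *ancestral* if it has a descendant in $V_0$. Every vertex counts as its own descendant and ancestor. A vertex is *branching* if at least two edges join it to ancestral children.

The **reduced pedigree** $\mathcal R$ has as vertices $V_0$ and the branching vertices, labelled by generation. It has one edge for each directed path between two of them whose interior vertices are non-branching. In particular, $\mathcal R$ contains all the most recent common ancestors of every subset of the sample.

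Some reduction is unavoidable, as it is for vertices of degree two in phylogenetics. Non-ancestral vertices leave no trace. Also, suppose that $\rho=1/2$, that $w$ has one child, and that $w$ is the only child of both its parents. Then re-pairing the four grandparents of $w$ does not change the law of the data.

An estimate of $\mathcal R$ is **ε-accurate** if the two graphs can be made isomorphic, preserving generations and fixing $V_0$, by deleting vertices and edges. For each $s\ge1$, at most $\varepsilon M_s$ deletions in total may be charged to generation $s$. An edge is charged to the generation of its upper end.

### Results

Cut the sites into *blocks* of length $\ell$, and put

$$\theta=(1-\mu)^\ell(1-\rho)^{\ell-1},\qquad \kappa=1-\theta-\mu^\ell .$$

Thus $\theta$ is the probability that a block is copied intact. Note that $\kappa=0$ when $\ell=1$.

**Theorem 1.** *Fix $\lambda$, $\Lambda$, $\varepsilon>0$ and $\theta_0\le1$ with $\lambda\theta_0>1$. There are $\delta>0$ and $C$ with the following property. Assume (G), and fix any $q,\mu,\rho,\ell$ with*

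$$\theta\ge\theta_0,\qquad\kappa\le\delta,\qquad q^{-\ell}\le\delta .$$

*If $B\ge C\ell\rho^{-1}\log n$, then an algorithm that knows the parameters outputs an ε-accurate estimate of $\mathcal R$ in time $O(n^2B)$, whp. There is no restriction on $T$.*

Let $\tau_t$ be the probability that a given letter in generation $t$ *survives*, meaning that it is copied without mutation into some sampled sequence.

**Theorem 2.** *Assume fertility $\alpha>1$. There are $\varepsilon_0,c,W>0$, depending only on $\alpha$ and $\Lambda$, such that the following holds for large $N$ and all $q,\mu,\rho$. If some estimator is $\varepsilon_0$-accurate with probability at least $1/2$, then*

$$B\ \ge\ \frac{c\,\log M_t}{\tau_t\,\log\min(q,2M_t)}\qquad\text{for all }1\le t\le T-W .$$

In the corollary, sufficiency is for any fixed $\varepsilon>0$, and necessity is for accuracy $\varepsilon_0$ and $T>W$. Constants may depend on the fixed parameters and on $\varepsilon$, but not on $N$ or $T$.

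**Corollary 3.** *Assume fertility $\alpha>1$.*

1. *If $\alpha(1-\mu)>2$, then $O(\log n)$ sites suffice for every $\rho>0$ and every sufficiently large $q$, including $q=\infty$.*
2. *If $\alpha>2$, then $O(\log n)$ sites suffice for every $q\ge2$, provided $\mu$ and $\rho>0$ are sufficiently small constants.*
3. *For every finite $q$, $\Omega(\log n)$ sites are necessary. If $\alpha(1-\mu)\le2$ and $T\to\infty$, then $\omega(\log n)$ sites are necessary.*
4. *For every $q\le\infty$, if $\alpha(1-\mu)<2$, then $e^{\Omega(T)}$ sites are necessary as $T\to\infty$. If $M_t=(1+o(1))N$ for all $t\ge1$, then $\Omega(T)$ sites are necessary.*

In the model of [4], therefore, logarithmic length suffices at all depths when $\alpha>2$. It fails for $\alpha=2$ when $\log N\ll T\ll N$. For $1<\alpha<2$, depth $c\log N$ already requires $N^{\Omega(1)}$ sites.

**Plan.** In every $L$-th generation we reconstruct a small but positive fraction of individuals with many well-represented children, called anchors. Growth lets the anchors of one layer supply enough anchors for the next (§4). Their genomes can be estimated with errors that do not accumulate (§5). This determines their recent kinships exactly (§6). The rest of $\mathcal R$ is then read off locally (§7). Theorem 2 and the corollary are proved in §8.

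## 3. The random pedigree

Let $a_s$ be the mean number of children of a vertex of $V_s$. Thus $a_1=M_0/M_1$, and $a_s=2M_{s-1}/M_s\ge2\lambda$ for $s\ge2$. Distances and cycles refer to the undirected multigraph.

**Lemma 4.** *Fix $h$ and $\zeta>0$. Mark a subset of $V_t$, of density $u$, that is determined by the edges below generation $t$. Consider the Galton–Watson tree of height $h$ in which vertices at height $i$ have Poisson$(a_{t+i})$ children and vertices at height $0$ are marked independently with probability $u$.*

*For any property of marked trees, the fraction of vertices in $V_{t+h}$ whose descendants down to generation $t$ form a tree with that property is within $\zeta$ of its Galton–Watson probability, except with probability $O(1/M_t)$.*

*Proof.* Condition on the marks, which are independent of the edges above generation $t$. Explore the descendants of one or two vertices. The number of vertices found has bounded second moment. Poisson approximation, repeated vertices and sampling without replacement therefore contribute a total coupling error $O(1/M_t)$ against independent Galton–Watson trees. So the fraction has bias and variance $O(1/M_t)$, and Chebyshev's inequality applies. ∎

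A *$k$-chain* is a directed path through $k$ ancestral, non-branching vertices outside $V_0$. Put $\varphi(x)=x/(e^x-1)$. This function is decreasing and is less than 1 for $x>0$.

**Lemma 5.** *Assume (G), $\lambda>1/2$ and $\sum_t1/M_t=o(1)$. There are $c_1>0$ and $\gamma<1$ such that, for each fixed $k$, whp every $V_s$ with $s\ge1$ contains at least $c_1M_s$ branching vertices and at most $2\gamma^kM_s$ tops of $k$-chains.*

*Proof.* Choose $c'>0$ with $c'<1-e^{-2\lambda c'}$ and $c'<1-e^{-1/\Lambda}$. By induction and Lemma 4 with $h=1$, the ancestral vertices have density at least $c'$ in every generation. The number of ancestral children is approximately Poisson with mean at least $c'$, which gives the first assertion.

For the second, mark the ancestral vertices of $V_{s-k}$. In the Galton–Watson tree, let $z_i$ and $y_i$ be the probabilities that a vertex at height $i$ has at least one, and exactly one, marked descendant. With $a=a_{s-k+i}$,

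$$z_i=1-e^{-az_{i-1}},\qquad y_i=ay_{i-1}e^{-az_{i-1}} .$$

Hence $y_i/z_i=\varphi(az_{i-1})\,y_{i-1}/z_{i-1}$. Since $az_{i-1}\ge c'$, we get $y_k\le\gamma^k$ with $\gamma=\varphi(c')$. Apply Lemma 4. ∎

An edge of $\mathcal R$ is determined by the top edge of its path. So Lemma 5 gives

$$\#\{\text{edges of }\mathcal R\text{ of length}>k\text{ with upper end in }V_s\}\le4\Lambda\gamma^kM_s. \tag{1}$$

From here to the end of §7 we assume the hypotheses of Theorem 1. Then $\lambda>1$, so $\sum_tM_t^{-a}=o(1)$ for every $a>0$. Put

$$R_t=\lceil\sqrt{\log M_t}\,\rceil,$$

and call generations $t,\dots,\min(T,t+R_t)$ *strip $t$*.

**Lemma 6.** *Whp the following hold for all $t$.*

*(a) Every subgraph of strip $t$ with $v\le M_t^{1/10}$ vertices has at most $v+v/(\log M_t)^{3/4}$ edges.*

*(b) For fixed $d$, at most $M_t^{1/10}$ vertices of $V_t$ have a cycle in their ball of radius $d$.*

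*(c) $\sum_{x\in V_t}\deg(x)^2=O(M_t)$, and all degrees are at most $\log n$.*

*Proof.* Write $M=M_t$. All generations in the strip have size $M^{1+o(1)}$.

Count connected subgraphs with $v$ vertices and $v+x$ edges by choosing a rooted spanning tree and $x+1$ further edges. There are $M^{1+o(1)}$ roots and at most $4^v$ tree shapes. Each tree edge contributes a factor at most $2+2\Lambda$ to the expectation. Each further edge contributes at most $2v^2M^{-1+o(1)}$. The expected count is therefore at most

$$M^{1+o(1)}(8+8\Lambda)^v\bigl(2v^2M^{-1+o(1)}\bigr)^{x+1}.$$

For $x\ge1$, the sum over $v\le\min(M^{1/10},x(\log M)^{3/4})$ is at most $M^{-x/2}$. Summing over $x$ and $t$ proves (a) for connected subgraphs, and hence for all subgraphs.

For bounded $v$ and $x=0$, the same count is $O(1)$. Markov's inequality gives (b).

The events that two slots share a parent are pairwise independent. So the number of such pairs in a generation has mean and variance $O(M)$. Chebyshev's inequality and a binomial tail bound give (c). ∎

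Part (a) has the following consequence.

> **(U)** A connected subgraph of strip $t$ with $O(R_t)$ vertices has at most one cycle. Hence at most two of its edge sets have any given set of odd-degree vertices.

The next consequence replaces the independence that is available on trees.

**Lemma 7 (separation).** *Fix $K$. Let $S$ be a set of $m\le M_t^{1/20}$ vertices of strip $t$, with $m\ge1$. Let $U_1,\dots,U_j$, with $j\le Km$, be connected subgraphs of the strip that avoid $S$ and have $O(R_t)$ vertices each. Suppose there are distinct edges $e_1,\dots,e_j$ such that $e_i$ joins $S$ to $U_i$. Then more than $j-2m$ of the $U_i$ are pairwise vertex-disjoint.*

*Proof.* Let $\bigcup U_i$ have $c$ components. After adding $S$ and the edges $e_i$, the number of edges minus the number of vertices is at least $j-m-c$. By Lemma 6(a), it is at most $O(mR_t)/(\log M_t)^{3/4}<m$. Thus $c>j-2m$. Take one $U_i$ from each component. ∎

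## 4. Anchors

Choose constants in the following order.

- $C_1=1+2\lambda/(\lambda\theta_0-1)$, $C_0=32C_1^2$ and $\eta=2^{-10}$.
- $K\ge8$ satisfies $2^9(1-1/(2C_0))^{K-2}\le\eta/2$.
- $\beta=\frac12\Pr(\mathrm{Poisson}(1/(4C_1))\ge K)$.
- $L\ge2$ satisfies $\lambda^{L-1}\ge2^{20}\Lambda$ and $(\beta/\Lambda)(2\lambda)^{L-2}\ge(2/\theta_0)^L$.
- $\Delta=\lceil3C_1(2\Lambda)^L\rceil$.

Such an $L$ exists because $\lambda\theta_0>1$. Its choice gives

$$M_t\ge2^{20}M_{t+L}. \tag{2}$$

For $x,y\in V_t$, let $H(x,y)$ be the lowest generation containing a common ancestor of $x$ and $y$, or $\infty$ if there is none. In particular $H(x,x)=t$.

We define sets $A_t\subseteq V_t$ of **anchors** for $t=0,L,2L,\dots$, starting with $A_0=V_0$. A *group* is a nonempty set $G\subseteq A_t$ with $|G|\le\Delta$, with $H<t+L$ on $G\times G$, and with

$$\mathcal E(G):=\sum_{x,y\in G}(2/\theta_0)^{\,t+L-H(x,y)}\le C_0|G|^2. \tag{3}$$

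A vertex $v\in V_{t+L}$ is an anchor if its descendants in $A_t$ include $K$ groups such that $H(x,y)=t+L$ whenever $x$ and $y$ lie in different groups.

Fix the lexicographically first such family, and call the elements of its groups the *members* of $v$. For this purpose, anchors are ordered recursively by their sets of descendants in the preceding layer. Then $A_t$ and its groups are determined by the edges below generation $t$.

**Lemma 8.** *Whp $|A_t|\ge\beta M_t$ for all $t=0,L,2L,\dots$*

*Proof.* Suppose this holds for $t$. Mark $A_t$ and consider the tree of Lemma 4 with height $L$. Let $\nu_i$ be the expected number of marked descendants of a vertex at height $i$, and put $\nu=\nu_{L-1}$. Then

$$(2/\theta_0)^L\le\nu\le(2\Lambda)^L,\qquad \nu_i\le\nu(2\lambda)^{-(L-1-i)}\quad(1\le i<L).$$

Let $G$ be the set of marked descendants of one child of the root. The expected number of ordered pairs in $G$ whose paths split at height $i$ is $(\nu/\nu_i)\nu_i^2=\nu\nu_i$. Therefore

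$$\mathbb E|G|^2\le\mathbb E\,\mathcal E(G)=\nu(2/\theta_0)^L+\nu\sum_{i=1}^{L-1}\nu_i(2/\theta_0)^{L-i}\le C_1\nu^2 .$$

By the Paley–Zygmund inequality, $|G|\ge\nu/2$ with probability at least $1/(4C_1)$. By Markov's inequality, $\mathcal E(G)>8C_1^2\nu^2$ with probability at most $1/(8C_1)$. So with probability at least $1/(8C_1)$, the set $G$ is nonempty, satisfies (3), and has size at most $\sqrt8\,C_1\nu\le\Delta$.

The number of children of the root that give a group is thus Poisson with mean at least $1/(4C_1)$. It is at least $K$ with probability at least $2\beta$. If the ball of radius $3L$ around $v$ is a tree, then the values of $H$ agree with those computed in the descendant tree of $v$. Lemmas 4 and 6(b) complete the induction. ∎

A *star* is a set of four vertices of $A_t$ with $H=t+L$ for each of the six pairs.

**Lemma 9.** *A star $\{x_1,\dots,x_4\}$ has exactly one common ancestor $v$ in $V_{t+L}$. A vertex $z\in V_t$ descends from $v$ if and only if $H(z,x_i)\le t+L$ for all $i$.*

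*Proof.* Below generation $t+L$, the $x_i$ have disjoint sets of ancestors. If no vertex of $V_{t+L}$ were an ancestor of three of them, the paths joining the six pairs would contain a $K_4$ minor, contrary to (U). So some $v$ is an ancestor of, say, $x_1,x_2,x_3$. Its paths to them begin with distinct edges.

Suppose that $z$ does not descend from $v$, but $H(z,x_i)\le t+L$ for $i=1,2,3$. The paths witnessing these relations avoid $v$. Together with the paths from $v$ to $x_1,x_2,x_3$, with $v$ deleted, they form a connected graph joined to $v$ by three edges. This contradicts (U).

So every such $z$ descends from $v$. In particular $x_4$ does, which also gives the converse implication. A second common ancestor in $V_{t+L}$ would contradict (U) in the same way. ∎

Thus **the values of $H$ on $A_t$, up to $t+L$, determine the next layer exactly**. List the stars, compute the descendant set of each by Lemma 9, and keep the distinct sets that contain $K$ suitable groups. These sets correspond bijectively to $A_{t+L}$.

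## 5. Ancestral genomes

If $q=\infty$, map the letters independently and uniformly into a fixed alphabet of size at least $1/\delta$. This produces the finite-alphabet model. So we may assume that the alphabet is $\mathbb Z_q$.

Fix one block. The *word* of a slot is its content on that block. A vertex *carries* the words of its slots.

The *instruction* of a slot consists of its selections, mutation positions and new letters on the block. Instructions of different slots are independent. An instruction is:

- *faithful* if it copies one parental slot with no switch and no mutation, which has probability $\theta/2$ for each parental slot;
- *fresh* if all its letters are newly drawn, as they are for founders;
- *irregular* otherwise, which has probability at most $\kappa$.

The estimator is as follows.

> A vertex of $A_0$ **claims** its observed word. Any other anchor claims a word if at least 8 of its groups contain a member that claims it.

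Unless stated otherwise, probabilities in §§5–6 are conditional on a pedigree satisfying the preceding lemmas.

### Coincidences

Let $g$ be a slot in generation $t$. Follow each of its $\ell$ sites backwards until reaching the slot where the letter was newly drawn, or until reaching generation $t+R_t-1$. The set of slots visited is the *trace* of $g$.

**Lemma 10.** *Whp the pedigree admits an event $\mathcal G$ with $\Pr(\mathcal G)\ge1-\delta$ such that, for any slots $g_0,\dots,g_m$ in one generation,*

$$\Pr(\mathcal G,\ \text{their traces are pairwise disjoint, and their words are equal})\le(2\delta)^m .$$

*Proof.* For $g$ in generation $t$, let $\pi_g(\sigma)$ be the probability that its word is $\sigma$, given the pedigree and the instructions in generations $\ge t+R_t$. Let $\mathcal G_t$ be the event that $\pi_g(\sigma)\le2\delta$ for all such $g$ and all $\sigma$. Put $\mathcal G=\bigcap_t\mathcal G_t$.

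Condition on those upper instructions, which determine $\mathcal G_t$. The event that $g_i$ has word $\sigma$ is a disjoint union of cylinders, each specifying the instructions on one possible trace. Cylinders on disjoint sets of slots are independent. So on $\mathcal G_t$, the probability of disjoint traces and equal words is at most $\sum_\sigma\prod_i\pi_{g_i}(\sigma)\le(2\delta)^m$.

It remains to show that $\mathcal G$ holds whp when the pedigree is also random. Markov's inequality then gives the conditional statement.

*Global frequencies.* For $s\ge1$, let $F_s$ be the largest modulus of a nontrivial Fourier coefficient of the empirical law of the pairs of words in $V_s$. This is a law on $(\mathbb Z_q^\ell)^2$.

Given the words in generation $s+1$, the words in generation $s$ are independent and identically distributed. Their nontrivial Fourier coefficients have modulus at most $F_{s+1}$. Indeed, given the selections and mutation positions, a nontrivial character of the word either has mean zero or is a nontrivial character of the parent's pair of words.

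It follows that $F_s\le F_{s+1}+X_s$, where $F_{T+1}=0$ and the sampling error satisfies $\mathbb EX_s\le q^{2\ell}M_s^{-1/2}$. Summing gives $\mathbb E\max_sF_s=O(N^{-1/2})$. So whp $F_s\le\delta/2$ for all $s$.

*Local frequencies.* Put $u=t+R_t$. If $u>T$, then $\pi_g$ is uniform and $\pi_g(\sigma)=q^{-\ell}\le\delta$.

Otherwise, condition on the words in generation $u$ and on the edges below generation $u-1$. Now $\pi_g(\sigma)$ is a function of the independent parent choices of the slots $e$ in generation $u-1$.

Given the selections and mutation positions below generation $u-1$, a nontrivial character of the word of $g$ is a product of characters of new letters and of the independent words in generation $u-1$. At least one factor is nontrivial, so the product has mean at most $F_u$ in modulus. By Fourier inversion, $\pi_g(\sigma)$ has mean at most $q^{-\ell}+F_u\le3\delta/2$.

Changing the parent of $e$ changes $\pi_g(\sigma)$ by at most $c_e$, the probability that the trace of $g$ contains $e$. Clearly $\sum_ec_e\le\ell$. By (U), we may restrict to the event that at most two paths lead up from $g$ to each $e$. This event depends only on the edges we conditioned on, and on it $c_e\le4\ell\,2^{-R_t}$. McDiarmid's bounded differences inequality gives

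$$\Pr\bigl(\pi_g(\sigma)>2\delta\bigr)\le\exp\bigl(-\delta^22^{R_t}/(8\ell^2)\bigr)=M_t^{-\omega(1)}.$$

A union bound over $\sigma$, $g$ and $t$ finishes the proof. ∎

### True words are usually claimed

Call every slot of $A_0$ *certified*. A slot $g$ of a higher anchor is certified if, in at least 8 of its groups, some member has a certified slot copied from $g$ through faithful instructions.

By induction, the word of a certified slot is claimed. Certification in generation $t$ depends only on instructions in generations below $t$.

**Lemma 11.** *For any $m\le M_t^{1/20}$ slots belonging to distinct anchors in $A_t$, the probability that none is certified is at most $\eta^m$.*

*Proof.* The case $t=0$ is trivial. Assume the statement for $t$, and take $m\le M_{t+L}^{1/20}$ slots whose distinct owners form a set $S\subseteq A_{t+L}$. Fix a path from each anchor in $S$ to each of its members.

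Say that a group $G$ *succeeds* if its anchor's given slot is copied faithfully along at least one of the paths to $G$. Let $X$ be the number of such paths. Then $\mathbb EX=|G|(\theta/2)^L$. The paths to $x$ and $y$ share at most $t+L-H(x,y)$ edges. Hence $\mathbb EX^2\le(\theta/2)^{2L}\mathcal E(G)\le C_0(\mathbb EX)^2$. So $G$ succeeds with probability at least $1/C_0$.

For each of the $Km$ groups, take its paths with the top vertex deleted. Add paths from each pair of its elements to a common ancestor below generation $t+L$. The result is a connected graph of bounded size that avoids $S$. Different groups attach to $S$ by different edges. By Lemma 7, at least $(K-2)m$ of these graphs are disjoint, and the corresponding groups succeed independently.

Let $Y$ be the number of successes among them. Then

$$\Pr(Y<9m)\le2^{9m}\,\mathbb E2^{-Y}\le2^{9m}(1-1/(2C_0))^{(K-2)m}\le(\eta/2)^m .$$

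If $Y\ge9m$, choose one reached slot from each of the first $9m$ successful groups. These slots have distinct owners. Their choice depends only on instructions in generations $\ge t$, so it is independent of certification in generation $t$.

If none of the original slots is certified, at most $7m$ chosen slots are certified, so at least $2m$ are not. By (2), $2m\le M_t^{1/20}$. The induction hypothesis bounds the probability of this by $2^{9m}\eta^{2m}=(\eta/2)^m$. Finally, $2(\eta/2)^m\le\eta^m$. ∎

### False words are almost never claimed

A claim is *false* if the anchor does not carry the word.

**Lemma 12.** *There is $C_2=C_2(K,\Delta,L)$ such that, for small $\delta$, every anchor makes a false claim with probability at most $C_2\delta$.*

*Proof.* Suppose $v$ falsely claims $\sigma$. Put $S_0=\{v\}$. Given a set $S_i$ of $2^i$ anchors, if at least $2^{i+1}$ of their members falsely claim $\sigma$, let $S_{i+1}$ consist of $2^{i+1}$ of those members.

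Generation 0 makes no false claims. So the process stops at a set $S=S_i\subseteq A_{t+L}$ of size $m=2^i$, with fewer than $2m$ members falsely claiming $\sigma$. By (2), $m\le M_t^{1/20}$.

For each anchor in $S$, take paths to 8 members that claim $\sigma$ and lie in different groups. These $8m$ paths have distinct top edges. By Lemma 7, more than $6m$ of them are disjoint once their top vertices are deleted. More than $4m$ of these end at members that really carry $\sigma$. For each such member, choose a slot with word $\sigma$.

Call a chosen slot *type I* if the part of its trace below generation $t+L$ contains an irregular instruction, and *type II* otherwise.

The trace of a type II slot begins as a single path. This path either ends at a fresh instruction below generation $t+L$, or reaches a slot in generation $t+L$ with word $\sigma$. No vertex of $S$ carries $\sigma$. So **the trace of a type II slot contains no slot of $S$**.

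To each of the more than $4m$ paths, with its top vertex deleted, attach the vertices and connecting edges of the chosen slot's trace. For type I, attach only the part below generation $t+L$. The resulting graphs are connected, avoid $S$, and have $O(R_t)$ vertices. By Lemma 7 again, more than $2m$ of them are disjoint. So one of the following occurs.

- There are $m$ type I slots with disjoint lower traces. A given slot is type I with probability at most $L\kappa$, since its trace is a single path until the first irregular instruction. By the cylinder argument of Lemma 10, this event has probability at most $(L\delta)^m$ for given slots.
- There are $m+1$ slots with disjoint traces and equal words. For given slots, the intersection of this event with $\mathcal G$ has probability at most $(2\delta)^m$.

Each anchor has at most $K\Delta$ members. So there are at most $2^{K\Delta m}$ choices of $S_1,\dots,S_i$, and then at most $2^{2K\Delta m}$ choices of slots. The probability of a false claim is at most

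$$\delta+\sum_{m\ge1}8^{K\Delta m}\bigl((L\delta)^m+(2\delta)^m\bigr)\le C_2\delta.\qquad∎$$

## 6. Exact kinship between anchors

Fix a constant $r\ge L$. It is chosen in §7, before $\delta$. Put $p_j=2(\theta/2)^{2j}$, so that $p_{j+1}\le p_j/4$. Let $P(x,y)$ be the probability that $x$ and $y$ claim a common word.

**Lemma 13.** *If $\delta$ is small enough, then for all distinct $x,y\in A_t$ and $1\le j\le r$,*

$$H(x,y)\le t+j\ \Rightarrow\ P(x,y)\ge0.9\,p_j,\qquad H(x,y)>t+j\ \Rightarrow\ P(x,y)\le0.6\,p_j .$$

*Proof.* Write $h=H(x,y)-t$.

Suppose $h\le j$. Take paths to $x$ and $y$ from a common ancestor in generation $t+h$. They meet only at the top. With probability $p_h$, both faithfully transmit the same slot of that ancestor. Independently, both end slots are certified with probability at least $1-2\eta$, by Lemma 11. This proves the first bound.

For the second, define a *trek of height $i$* to be a pair of edge-disjoint directed paths of length $i$ from one vertex to $x$ and to $y$. Necessarily $i\ge h$. If a trace from $x$ meets a trace from $y$, then a lowest common slot gives a trek, of height less than $R_t$, that the two traces follow.

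For a given trek, this requires each instruction on it to be irregular or to copy the next slot faithfully, with the two top instructions copying the same slot. Using only the lowest $r+2$ edges on each side, the probability is at most

$$p_{\min(i,r+2)}+2(r+2)\kappa .$$

The odd-degree vertices of a trek are $x$ and $y$. By (U), applied to the union of any three treks, the treks of height less than $R_t$ have at most two distinct edge sets. An edge set determines its trek unless the two paths share a vertex below the top. By (U) there is at most one such vertex. If there is one, the edge set supports two treks, and their height is at least $h+1$.

Now let $h>j$. Each edge set contributes at most $\max(p_{j+1},2p_{j+2})+4(r+2)\kappa$. So the traces meet with probability at most $2p_{j+1}+8(r+2)\delta$.

By Lemma 10, the probability that $x$ and $y$ have equal words with disjoint traces is at most $4\cdot2\delta+\delta$. Adding the false claims of Lemma 12 gives

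$$P(x,y)\le p_j/2+\bigl(8(r+2)+9+2C_2\bigr)\delta .$$

Since $p_j\ge2(\theta_0/2)^{2r}$, this is at most $0.6\,p_j$ for a choice of $\delta$ independent of $q,\mu,\rho,\ell$. ∎

The algorithm declares $H(x,y)\le t+j$ when $x$ and $y$ claim a common word in at least a fraction $\frac34p_j$ of the blocks.

To handle linkage, we use the following inequality of Fan, Jiang and Sun [11, Theorem 2.1]. Suppose the transition operator of a stationary Markov chain has norm at most $\xi<1$ on mean-zero square-integrable functions. Then the average of a $[0,1]$-valued function over $b$ steps differs from its mean by more than $z$ with probability at most $2\exp\bigl(-2\frac{1-\xi}{1+\xi}bz^2\bigr)$.

The instructions of all slots, viewed block by block, form a stationary Markov chain. Consecutive blocks interact only through one step of the vector of selections. That vector is a product of independent symmetric two-state chains, so its operator has norm $1-2\rho$ on mean-zero functions. We may therefore take $\xi=1-2\rho$, and the bound becomes $2\exp(-2\rho\lfloor B/\ell\rfloor z^2)$.

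The true anchors and their groups depend only on the pedigree. So each test on true anchors averages a fixed function of this chain. There are $O(\sum_tM_t^2)=O(n^2)$ such tests. If $B\ge C\ell\rho^{-1}\log n$ with $C$ large, whp all of them are correct. By Lemma 9 and induction, the algorithm then constructs exactly the true anchors and groups.

Applying the same concentration bound to Lemmas 11 and 12 as well, we obtain the following.

**Proposition 14.** *Whp the algorithm finds, with no errors, every layer $A_t$, the ancestor relation between consecutive layers, and all values of $H$ on $A_t$ up to $t+r$. On at least 99% of the blocks, each anchor claims exactly the words it carries.*

## 7. Proof of Theorem 1

Choose $k$ with $4\Lambda\gamma^k\le\varepsilon/3$. Let $J$ be a large constant, and put $r=J+L+k$. Let $b(s)$ be the largest multiple of $L$ that is at most $\max(0,s-J)$.

### The output

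A *name* in generation $s\ge1$ is a pair $x,y\in A_{b(s)}$ with $H(x,y)=s$. Associate with it the set

$$D(x,y)=\{z\in A_{b(s)}:H(x,z)\le s,\ H(y,z)\le s\}.$$

Create one output vertex in generation $s$ for each distinct set, and fix one name for it. Each $x\in V_0$ is also an output vertex, with name $(x,x)$.

Let $\hat v$ have generation $s$ and name $(x,y)$. Let $\hat w$ have generation $s'\in[s-k,s)$ and name $(x',y')$. By repeatedly passing to members, find descendants $\bar x,\bar y\in A_{b(s')}$ of $x$ and $y$. Write $\hat v\succ\hat w$ if $H\le s$ on all of $\{\bar x,\bar y\}\times\{x',y'\}$.

Output the edge $\hat v\to\hat w$ if $\hat v\succ\hat w$ and no $\hat u$ satisfies $\hat v\succ\hat u\succ\hat w$. Proposition 14 supplies every value of $H$ used here.

### Correctness away from short cycles

Call a vertex *clean* if its ball of radius $10r$ is a tree. Call $v\in V_s$ *visible* if $s=0$ or if two of its children have descendants in $A_{b(s)}$. Visible vertices belong to $\mathcal R$.

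Let $v\in V_s$ be clean. Suppose that $x$ and $y$ lie in one generation, at most $r$ below $v$, and descend from different children of $v$. Then for every $z$ in that generation,

$$z\text{ descends from }v\iff H(x,z)\le s\text{ and }H(y,z)\le s. \tag{4}$$

The forward implication is clear. If the right side held for a non-descendant $z$, the witnessing paths would connect $x$ to $y$ while avoiding $v$. This is impossible in a tree.

By (4), all names with top $v$ give the same set, namely the descendants of $v$ in $A_{b(s)}$. Conversely, any name giving this set consists of descendants of $v$, so it has top $v$. Thus clean visible vertices correspond bijectively to output vertices with clean tops.

Let $v$ and $w$ be clean and visible, with $w$ between 1 and $k$ generations lower. By (4), $\hat v\succ\hat w$ says that $x'$ and $y'$ descend from $v$. The unique local path from $x'$ to $y'$ passes through $w$. So this is equivalent to $w$ descending from $v$.

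The tops of output vertices related by $\succ$ are always within distance $4r$. Hence, at distance more than $4r$ from unclean vertices, the output edges are exactly the directed paths of length at most $k$ with visible ends and no visible interior vertex.

### Counting errors

*Short cycles.* By Lemma 6(b) with $d=20r$, the generations within $r$ of $s$ contain $O(M_s^{1/10})$ vertices within distance $10r$ of an unclean vertex. An output vertex is specified by two anchors and an output edge by four. A true vertex is the lower end of at most $2^{k+1}$ paths of length at most $k$. So short cycles account for $O(M_s^{2/5})$ deletions in generation $s$.

*Long edges.* By (1), edges of length greater than $k$ account for at most $\varepsilon M_s/3$ deletions.

*Invisible branching vertices.* Call $u\in V_{s-1}$ *hidden* if it is ancestral but has no descendant in $A_{b(s)}$. A clean branching vertex that is not visible has a hidden child.

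If $b(s)=0$, no vertex of $V_{s-1}$ is hidden. Otherwise, mark $A_{b(s)}$ and use the tree of Lemma 4. The probabilities of having a descendant, and a marked descendant, at height 0 are obtained by applying the same maps $f(z)=1-e^{-az}$, with $a\ge2$. The starting values are 1 and a number at least $\beta$, and there are at least $J-1$ steps. Each map preserves $[\beta,1]$, and on this interval

$$\frac{d\log f}{d\log z}=\varphi(az)\le\varphi(\beta)<1 .$$

The two probabilities therefore differ by at most $\varphi(\beta)^{J-1}\log(1/\beta)$. By Lemma 4, whp hidden vertices have density at most $\zeta_J$ in every generation, where $\zeta_J\to0$ as $J\to\infty$.

Every remaining erroneous vertex, and the lower end of every remaining erroneous edge, lies within distance $k+1$ of a hidden vertex. By Lemma 6(c) and Cauchy–Schwarz, the neighbours of a set of density $\zeta$ have density $O(\sqrt\zeta)$ in the adjacent generations. Iterate this $k+1$ times, and recall that each lower end has at most $2^{k+1}$ short edges. For $J$ large in terms of $k$ and $\varepsilon$, these errors account for at most $\varepsilon M_s/3$ deletions.

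The output is therefore ε-accurate.

### Running time

The pairwise tests take time $O(n^2B)$, and computing claims takes time $O(nB)$. By Lemma 6(c), each anchor has $(\log n)^{O(1)}$ relatives within any bounded distance. Stars, groups, names and edges are found by searching sets of bounded size among these relatives, in total time $n(\log n)^{O(1)}$. This proves Theorem 1. ∎

**Remark.** The output in [4] has no false relationships, while an ε-accurate estimate may have some. For large $\alpha$ in the model of [4], our argument gives that stronger guarantee too, at every depth. Take $L=\Delta=1$ and $C_0=2/\theta_0$, with $K$ as before. Groups are then singletons, and an anchor is a vertex with at least $K$ anchor children. For large $\alpha$, (2) holds and Lemma 4 keeps the anchor density above $1-\varepsilon$. Lemmas 9–13 are unchanged. So Proposition 14 gives the exact parent–child relation on a $1-\varepsilon$ fraction of every generation.

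## 8. Lower bounds

### Proof of Theorem 2

The argument refines the counting approach of [1]. We show that a bounded window of $\mathcal R$ is hard to guess, even approximately and without vertex labels. We then bound the information about it that reaches the sample.

Fix $t$, and write $M=M_t$ and $M_*=\sum_{s=t}^{t+W}M_s$. Let $\mathcal R'$ consist of the vertices of $\mathcal R$ in generations $t,\dots,t+W$ and the edges of length at most $k$ between them. Write $v(\cdot)$ and $e(\cdot)$ for numbers of vertices and edges.

**Step 1: the window has many more edges than vertices.**

Suppose $\alpha\le2$. Every branching vertex has at least two outgoing edges in $\mathcal R$. The lowest $k$ generations of the window contain at most $(k/W+o(1))M_*$ vertices, and (1) bounds the number of long edges.

Suppose instead $\alpha>2$. From each of the two slots of a branching vertex $w$, walk upwards for $k$ steps. Either the walk meets a branching vertex, giving a short edge into $w$, or it traverses a $k$-chain whose top determines $w$. Lemma 5 bounds the number of these chains. The highest $k$ generations of the window contain at most $(k/W+o(1))M_*$ vertices.

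In both cases, whp

$$e(\mathcal R')\ge2v(\mathcal R')-O(k/W+\gamma^k)M_* .$$

Lemma 5 also gives $v(\mathcal R')\ge c_1M_*$. Choosing $k$ large and then $W$ large gives $e(\mathcal R')-v(\mathcal R')\ge c_1M_*/2$.

Put $\varepsilon_0=c_1/4$. On this event, an $\varepsilon_0$-accurate estimate has the following property.

> (∗) It has $O(M)$ vertices and edges in the window, and contains a subgraph $\Gamma$ with $e(\Gamma)-v(\Gamma)\ge c_1M/4$ that embeds in $\mathcal R'$, preserving generations.

**Step 2: a fixed graph rarely satisfies (∗).**

There are $e^{O(M)}$ choices of $\Gamma$, and $(O(M))^{v(\Gamma)}$ placements of its vertices. For each edge of $\Gamma$, specify which slot its path uses at each step upwards from its lower end. There are at most $2^k$ choices per edge.

Reveal the parents one generation at a time, going upwards. The top slots of the paths that should end in $V_s$ are known before their parents are revealed. They must be distinct, because an edge of $\mathcal R$ is determined by its top slot. Each chooses its prescribed parent independently with probability $1/M_s=O(1/M)$.

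Thus (∗) has probability at most $e^{O(M)}M^{-c_1M/4}$. This bound also holds conditional on the parents and instructions of all slots in generations below $t$.

**Step 3: the data allow few guesses.**

Let $\mathcal F$ consist of those lower parents and instructions, at all sites. It determines the set $I$ of positions of surviving letters in generation $t$. We have $\mathbb E|I|=2MB\tau_t$, so $|I|\le20MB\tau_t$ with probability at least $9/10$.

The data are determined by $\mathcal F$ and the letters at $I$. Let $Y$ record, site by site, which of these letters are equal. By symmetry of the alphabet, the letters can be simulated from $Y$ and independent randomness, preserving the joint law of the pedigree and the data.

Given $\mathcal F$, the variable $Y$ takes at most $Q^{|I|}$ values, where $Q=\min(q,2M)$. So, given $\mathcal F$ and all independent randomness, the estimator has at most $Q^{|I|}$ possible outputs. A union bound gives

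$$\tfrac12\le\tfrac1{10}+o(1)+Q^{20MB\tau_t}\,e^{O(M)}M^{-c_1M/4}.$$

Taking logarithms yields $B\tau_t\log Q\ge c\log M$. ∎

### Proof of Corollary 3

In Theorem 1, take $\lambda$ slightly below $\alpha/2$.

For (1), take $\ell=1$, $\theta_0=1-\mu$ and $q\ge1/\delta$.

For (2), fix $\theta_0\in(1/\lambda,1)$ and take $\ell=\lceil\log_2(1/\delta)\rceil$. Since $\kappa\le1-\theta\le\ell(\mu+\rho)$, the hypotheses hold for small $\mu$ and $\rho$.

The first claim of (3) is Theorem 2 with $t=1$. Next, let $x_t=2M_t\tau_t$ be the expected number of surviving letters at one site in generation $t$. Each surviving letter independently copies a given letter of generation $t+1$ without mutation with probability $(1-\mu)/(2M_{t+1})$. By Jensen's inequality,

$$\tau_{t+1}\le1-\Bigl(1-\frac{1-\mu}{2M_{t+1}}\Bigr)^{x_t}. \tag{5}$$

If $\alpha(1-\mu)\le2$, this gives $\tau_{t+1}\le1-e^{-(1+o(1))\tau_t}$. The iterates of $z\mapsto1-e^{-z}$ tend to 0, while $\log M_t\sim\log n$ for fixed $t$. Theorem 2 with arbitrarily large fixed $t$ proves the second claim of (3).

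For (4), the expected number of unmutated copies of a letter in the sample gives

$$\tau_t\le\frac{n(1-\mu)^t}{2M_t}=O\Bigl(\bigl(\alpha(1-\mu)/2+o(1)\bigr)^t\Bigr).$$

If $M_t=(1+o(1))N$ for all $t\ge1$, then $T=o(N)$ because $\sum_t1/M_t=o(1)$. In this case (5) gives $x_{t+1}\le x_t-\Omega(x_t^2/N)$ when $x_t\ge2$, and $x_{t+1}\le2$ otherwise. Hence $\tau_t=O(1/t)$. In both cases, apply Theorem 2 with $t=T-W$. ∎

## 9. What remains open

The constants are very large, and the algorithm is not meant for practical use. The required alphabet size in Corollary 3(1), and the allowed rates in Corollary 3(2), depend on ε. The model assumes discrete generations and phased sequences, so the question in [4] about mating across generations is not addressed.

Three quantitative problems remain:

- the threshold for a small alphabet with unlinked sites;
- the optimal sequence length at α = 2;
- whether fewer than order log n sites suffice for an infinite alphabet and a shallow pedigree.
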